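\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C^{\lambda}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp bounds for the bilinear cone multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $L^{p_1}\times L^{p_2}\to L^p$ bounds for the regularized bilinear cone multiplier of order $\lambda>0$. In the plane we determine the exact range of $\lambda$ when $p_1,p_2\ge2$ and when $\min\{p_1,p_2\}=1$. For the remaining exponents we at least halve the known sufficient order, and we extend the theory to $p<1$. We disprove the conjecture of Roncal, Shrivastava, Shuin and Zheng that every $\lambda>0$ is admissible. In every dimension $n\ge3$ we prove that, for $p\ge2$, the operator is bounded if and only if $\lambda>n-1-n/p$. The positive results come from transversality and anisotropic localization, and the negative ones from wave packet constructions.
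\end{abstract}
\maketitle

\section{Introduction}

Stein \cite{St} asked for which $p$ the function $(1-|\xi'|^2/\xi_n^2)_+^\lambda$, $\xi=(\xi',\xi_n)\in\R^{n-1}\times\R$, is a Fourier multiplier of $L^p(\R^n)$. Following Mockenhaupt \cite{Mo}, one usually inserts a smooth cutoff in $\xi_n$. For $n=3$ this problem was solved by Guth, Wang and Zhang \cite{GWZ}.

On the bilinear side, the best studied multiplier with a curved singularity is the Bochner--Riesz symbol $(1-|\xi|^2-|\eta|^2)_+^\lambda$. Bernicot, Grafakos, Song and Yan \cite{BGSY} treated it systematically. Jeong, Lee and Vargas \cite{JLV} improved their bounds by dominating the operator with a product of two linear square functions.

This paper concerns the conical analogue. Fix a nonzero $\varphi\in C_c^\infty([1/2,2])$, and for $\lambda>0$ and $f,g\in\mathcal S(\R^n)$ let
\[
\C(f,g)(x)=\int_{\R^{2n}}\Big(1-\frac{|\xi'|^2}{\xi_n^2}-\frac{|\eta'|^2}{\eta_n^2}\Big)_+^\lambda\varphi(\xi_n)\varphi(\eta_n)\widehat f(\xi)\widehat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
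\]
We ask when
\begin{equation}\label{main}
\|\C(f,g)\|_{p}\le C\|f\|_{p_1}\|g\|_{p_2},\qquad 1\le p_1,p_2\le\infty,\quad \frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
The conditions on $p_1,p_2,p$ in \eqref{main} and the condition $\lambda>0$ are assumed throughout. We write $p_-=\min\{p_1,p_2\}$ and $p_+=\max\{p_1,p_2\}$.

Shrivastava and Shuin studied the pointwise convergence of these means; see the account in \cite{RSSZ}. The closest earlier work is that of Roncal, Shrivastava, Shuin and Zheng \cite{RSSZ}. Using square functions, they proved \eqref{main} for $n=2$, $p_->1$ and $p\ge1$, whenever $\lambda$ exceeds the value in the middle column of the table below. They conjectured that in the plane \eqref{main} holds for all $\lambda>0$ and all exponents \cite[Remark 1.2]{RSSZ}, and they left the case $n\ge3$ open.

\subsection{Main results and method of proof}

Put
\[
\alpha(p_1,p_2)=\Big(1-\frac2p\Big)_++\Big(\frac1{p_1}-\frac12\Big)_++\Big(\frac1{p_2}-\frac12\Big)_+ .
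\]

\begin{theorem}\label{suff}
Let $n=2$. Then \eqref{main} holds whenever $\lambda>\alpha(p_1,p_2)$.
\end{theorem}

The two results compare as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
\text{exponents}&\text{\cite{RSSZ}}&\text{Theorem \ref{suff}}\\ \hline
2\le p_-\le p_+\le4&0&0\\
2\le p_-\le4\le p_+&\frac12-\frac2{p_+}&(1-\frac2p)_+\\
4<p_-&1-\frac2p&1-\frac2p\\
1<p_-<2,\ p\ge1&\max\{\frac2{p_-}-1,\frac1{p_-}-\frac2{p_+}\}&\frac1{p_-}-\frac12\\
p_-=1\text{ or }p<1&\text{not covered}&\max\{\frac1{p_-}-\frac12,\frac1p-1\}
\end{array}
\]
In particular, every $\lambda>0$ is admissible in the closed local $L^2$ triangle $p_1,p_2\ge2\ge p$. This includes $L^2\times L^\infty\to L^2$, for which \cite{RSSZ} requires $\lambda>1/2$. The next theorem shows that the conjecture is false.

\begin{theorem}\label{nec}
Let $n=2$ and suppose that \eqref{main} holds. Then:
\begin{enumerate}
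\item[(i)] $\lambda>1-\frac2p$;
\item[(ii)] $\lambda>\frac2{p_-}-\frac32$ and $\lambda>\frac2{p_-}+\frac1{p_+}-2$;
\item[(iii)] $\lambda\ge\frac34\big(\frac1p-1\big)$;
\item[(iv)] if $p\ge1$, then $\lambda\ge\frac12\big(\frac1{p_-}-\frac1{p_+}\big)-\frac14$ and $\lambda\ge\frac4{3p_-}-\frac56$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) match Theorem \ref{suff} in two regions, and they also exclude the critical order there.

\begin{coro}
Let $n=2$. If $p_1,p_2\ge2$, then \eqref{main} holds if and only if $\lambda>1-2/p$. If $p_-=1$, then \eqref{main} holds if and only if $\lambda>\max\{1/2,1/p_+\}$.
\end{coro}

The method also gives a sharp result in every higher dimension.

\begin{theorem}\label{high}
Let $n\ge3$ and $p\ge2$. Then \eqref{main} holds if and only if $\lambda>n-1-n/p$.
\end{theorem}

\begin{remark}
We do not determine the optimal order when $n=2$ and $1<p_-<2$. If in addition $p\ge1$, the bounds in Theorems \ref{suff} and \ref{nec} differ by at most $1/8$. We do not know whether some pair with $p_-<2$ admits every $\lambda>0$. Such a pair would have to satisfy $p\ge1$, $p_-\ge8/5$ and $1/p_--1/p_+\le1/2$. The case $n\ge3$, $p<2$ is not treated.
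\end{remark}

We do not estimate the two inputs separately, as a square function argument does. In the plane, $\C(f,g)$ is a superposition of products $F(sx_1+x_2)G(tx_1+x_2)$ with $(s,t)$ near the unit circle. For $s\ne t$, the norm of such a product is computed by Fubini's theorem. This gives estimates that beat H\"older scaling, and we convert them to H\"older scaling by localizing in space. The estimates degenerate at six points of the circle. Near those points the kernel lives on a thinner parallelogram, which compensates exactly.

Several ingredients are classical. The localization principle goes back to Fefferman \cite{F2}. The $L^2$ bound in Section \ref{sec:high} uses the Cauchy--Schwarz argument familiar from bilinear estimates for waves \cite{KM}. Bernicot and Germain \cite{BG} studied off-H\"older bounds, and the role of transversality, for one-dimensional bilinear symbols supported near a curve. The use of vector-valued inequalities to disprove multiplier bounds follows Fefferman \cite{F1} and, in the bilinear setting, Diestel and Grafakos \cite{DG}. The exponent $n-1-n/p$ appears in \cite{JLV} as a sufficient condition for bilinear Bochner--Riesz means with large $p_1,p_2$.

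\subsection*{Organization of the paper}
Section \ref{sec:dec} reduces the positive results to two single-scale estimates and proves a localization lemma. The two estimates are proved in Sections \ref{sec:plane} and \ref{sec:high}. Section \ref{sec:nec} contains the necessary conditions.

\subsection*{Notation}
We set
\[
\omega(\xi)=|\xi'|^2/\xi_n^2,\qquad\Theta(\xi,\eta)=\omega(\xi)+\omega(\eta),\qquad\Sigma=\{\Theta=1\}.
\]
The bilinear operator with symbol $m$ is $T_m$, and $\|T_m\|$ is its norm from $L^{p_1}\times L^{p_2}$ to $L^p$. The number $A$ may be taken arbitrarily large and $\varepsilon>0$ arbitrarily small. Constants implicit in $\lesssim$ and $\approx$ may depend on these and on the fixed data. They never depend on the scale $R$ or on the piece of a decomposition under consideration.

\section{Decomposition of the multiplier. Proof of the sufficient conditions}\label{sec:dec}

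Choose $\psi\in C_c^\infty((1/2,2))$ such that $u_+^\lambda=\sum_{j\ge0}2^{-j\lambda}\psi(2^ju)$ for $u\le1$. Then
\begin{equation}\label{dyadic}
\C=\sum_{R=1,2,4,\dots}R^{-\lambda}T_{m_R},\qquad m_R(\xi,\eta)=\psi\big(R(1-\Theta(\xi,\eta))\big)\varphi(\xi_n)\varphi(\eta_n).
\end{equation}

\begin{proposition}\label{P2}
If $n=2$, then $\|T_{m_R}\|\lesssim R^{\alpha(p_1,p_2)+\varepsilon}$.
\end{proposition}

\begin{proposition}\label{Pn}
If $n\ge3$ and $p\ge2$, then $\|T_{m_R}\|\lesssim R^{n-1-n/p+\varepsilon}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{suff} and of sufficiency in Theorem \ref{high}]
The function $\|\cdot\|_p^{\min\{p,1\}}$ is subadditive. So the propositions allow us to sum \eqref{dyadic} as a geometric series.
\end{proof}

Both propositions rely on the following lemma. Let $1\le N\lesssim R$, and let $L_1,L_2$ be invertible $n\times n$ matrices of norm $O(1)$. We call $m$ \emph{adapted to $(L_1,L_2,N)$} if $\widetilde m(\xi,\eta)=m(L_1\xi,L_2\eta)$ is supported in a fixed ball and $|\partial^\gamma\widetilde m|\le C_\gamma N^{|\gamma|}$ for all $\gamma$.

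\begin{lemma}\label{loc}
Let $m$ be adapted to $(L_1,L_2,N)$. Let $\Pi$ be a parallelepiped centered at the origin, with $|\Pi|\lesssim R^n$ and $\{y:|L_i^Ty|\le N\}\subset C\Pi$ for $i=1,2$.
\begin{enumerate}
\item[(a)] We have $\|T_m\|\lesssim N^{2n}$. This part does not involve $\Pi$.
\item[(b)] Suppose that $\|T_m(f,g)\|_{L^p(Q)}\le B\|f\|_{p_1}\|g\|_{p_2}$ whenever $Q$ is a translate of $\Pi$ and each of $f,g$ is supported in some translate of $\Pi$. Then $\|T_m\|\lesssim R^\varepsilon(1+B)$.
\item[(c)] If $p\ge2$ and $\|T_m\|_{L^2\times L^2\to L^2}\le B_0$, then $\|T_m\|\lesssim R^\varepsilon(1+B_0|\Pi|^{1-1/p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts in the formula for the kernel gives
\[
|T_m(f,g)|\lesssim(k_1*|f|)(k_2*|g|),\qquad k_i(y)=|\det L_i|\,(1+|L_i^Ty|/N)^{-A}.
\]
Since $\|k_i\|_1\approx N^n$, part (a) follows from the inequalities of H\"older and Young.

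For (b), tile $\R^n$ by the lattice translates $\Pi_j$, $j\in\Z^n$, of $\Pi$. Put $f_j=f\chi_{\Pi_j}$ and $g_j=g\chi_{\Pi_j}$. If $x\in\Pi_j$ and $y\in\Pi_{j+k}$, then $k_i(x-y)\lesssim(1+|k|)^{-A}$. Hence
\[
\|T_m(f_{j+k},g_{j+l})\|_{L^p(\Pi_j)}\lesssim B_{k,l}\|f_{j+k}\|_{p_1}\|g_{j+l}\|_{p_2},\qquad B_{k,l}=\min\Big\{B,\frac{|\Pi|^2}{(1+|k|+|l|)^{A}}\Big\}.
\]
By H\"older's inequality in $j$, the function $\sum_j\chi_{\Pi_j}T_m(f_{j+k},g_{j+l})$ has $L^p$ norm $\lesssim B_{k,l}\|f\|_{p_1}\|g\|_{p_2}$. Now sum in $k,l$, using the first bound in $B_{k,l}$ for $|k|+|l|\le R^{\varepsilon/4n}$ and the second otherwise. Since $p\ge1/2$, this gives (b).

For (c), note that $T_m(f,g)$ has Fourier support in a fixed ball. For $f,g$ as in (b), the inequalities of Bernstein and H\"older give
\[
\|T_m(f,g)\|_p\lesssim\|T_m(f,g)\|_2\le B_0|\Pi|^{1-1/p}\|f\|_{p_1}\|g\|_{p_2},
\]
and (b) applies.
\end{proof}

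By part (a), we may assume from now on that $R$ is large.

\section{The planar estimate: proof of Proposition \ref{P2}}\label{sec:plane}

\subsection{Decomposition near the degenerate points}
Write $s=\xi_1/\xi_2$ and $t=\eta_1/\eta_2$. Using a smooth partition of unity, we split $\psi(R(1-s^2-t^2))$ into $O(\log R)$ pieces $M(s,t)$. The splitting is dyadic around the six points of the unit circle where $st(s-t)=0$. To each piece we attach four parameters:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|cccc}
\text{location}&\text{dyadic condition}&\ell_1&\ell_2&N&\theta\\ \hline
\text{away from the six points}&\text{none}&1&1&R&1\\
\text{near }(0,\pm1)&|s|\approx\ell&\ell&\ell^2&\ell^2R&1\\
\text{near }(\pm1,0)&|t|\approx\ell&\ell^2&\ell&\ell^2R&1\\
\text{near }\pm(1,1)/\sqrt2&|s-t|\approx\ell&\ell&\ell&\ell R&\ell
\end{array}
\]
Here $\ell\le1$ is dyadic, and we stop when $N\approx1$. In the last piece of each family, which we call \emph{terminal}, the relation $\approx\ell$ is replaced by $\lesssim\ell$.

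Each $M$ is supported in a rectangle $I\times J$ with $|I|\approx\ell_1$ and $|J|\approx\ell_2$, and it satisfies
\begin{equation}\label{M}
|\partial_s^j\partial_t^kM|\lesssim\Big(\frac N{\ell_1}\Big)^j\Big(\frac N{\ell_2}\Big)^k,\qquad\sup_t\int|M|\,ds\lesssim\frac{\ell_1}N,\qquad\sup_s\int|M|\,dt\lesssim\frac{\ell_2}N.
\end{equation}
For example, in the second row $1-|t|\lesssim\ell^2$. There an $s$-derivative costs $R\ell=N/\ell_1$ and a $t$-derivative costs $R=N/\ell_2$, and the sections of the support have measure $O(1/R\ell)$ and $O(1/R)$. The other rows are checked in the same way. We always have $\ell_1,\ell_2\le\theta$, and on a nonterminal piece $|s-t|\approx\theta$.

Fix a piece $M$ and a point $(s_0,t_0)$ of its support, and let $m=M(s,t)\varphi(\xi_2)\varphi(\eta_2)$. By \eqref{M}, $m$ is adapted to $(L_1,L_2,N)$, where
\[
L_1(a,r)=(\ell_1a+s_0r,\ r),\qquad L_2(a,r)=(\ell_2a+t_0r,\ r).
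\]
It suffices to show that $\|T_m\|\lesssim R^{\alpha(p_1,p_2)+\varepsilon}$. For a terminal piece this follows from Lemma \ref{loc}(a), so we assume that $M$ is not terminal.

\subsection{The localizing parallelogram}
Let $U=\theta N/\ell_2$ and $V=\theta N/\ell_1$, so that $U,V\ge N$. Define
\[
\Pi=\{x:|s_0x_1+x_2|\le U,\ |t_0x_1+x_2|\le V\}.
\]
Then
\[
|\Pi|\approx\frac{UV}\theta=\frac{\theta N^2}{\ell_1\ell_2}\lesssim R^2.
\]
Suppose that $|L_1^Ty|\le N$. Then $|y_1|\le N/\ell_1$ and $|s_0y_1+y_2|\le N\le U$, and therefore $|t_0y_1+y_2|\lesssim N+\theta N/\ell_1\lesssim V$. The same argument applies to $L_2$. Thus $\Pi$ satisfies the hypotheses of Lemma \ref{loc}.

On $\Pi$ we have $|x_1|\lesssim N/\ell_1+N/\ell_2$. Since $\ell_1,\ell_2\le\theta$, it follows that
\begin{equation}\label{proj}
|sx_1+x_2|\lesssim U,\qquad|tx_1+x_2|\lesssim V\qquad\text{for }x\in\Pi,\ (s,t)\in\supp M.
\end{equation}

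\subsection{The transversality estimate}
The change of variables $\xi=(rs,r)$, and likewise for $\eta$, gives
\begin{equation}\label{radon}
T_m(f,g)(x)=\iint M(s,t)F_s(sx_1+x_2)G_t(tx_1+x_2)\,ds\,dt,
\end{equation}
where
\[
F_s(u)=\int\widehat f(rs,r)\,r\varphi(r)e^{2\pi iru}\,dr
\]
and $G_t$ is defined from $g$ in the same way.

The function $r\mapsto\widehat f(rs,r)$ is the Fourier transform of $u\mapsto\int f(y,u-sy)\,dy$. Hence $\sup_s\|F_s\|_1\lesssim\|f\|_1$. Plancherel's theorem gives $\int\|F_s\|_2^2\,ds\lesssim\|f\|_2^2$. By the Riesz--Thorin theorem for mixed norms \cite{BP}, the function $s\mapsto\|F_s\|_q$ has $L^{q'}$ norm $\lesssim\|f\|_q$ for $1\le q\le2$. By H\"older's inequality, its $L^2(I)$ norm is therefore $\lesssim\ell_1^{1/q-1/2}\|f\|_q$.

By \eqref{M} and Schur's test, the kernel $|M|$ has norm $\lesssim(\ell_1\ell_2)^{1/2}/N$ on $L^2$. We conclude that, for $1\le q_1,q_2\le2$,
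\begin{equation}\label{schur}
\iint|M(s,t)|\,\|F_s\|_{q_1}\|G_t\|_{q_2}\,ds\,dt\lesssim N^{-1}\ell_1^{1/q_1}\ell_2^{1/q_2}\|f\|_{q_1}\|g\|_{q_2}.
\end{equation}

\subsubsection{The case $p\ge2$}
The map $x\mapsto(sx_1+x_2,tx_1+x_2)$ has Jacobian $|s-t|\approx\theta$. So the product $F_sG_t$ in \eqref{radon} has $L^2(\R^2)$ norm $\approx\theta^{-1/2}\|F_s\|_2\|G_t\|_2$. By Minkowski's inequality and \eqref{schur},
\[
\|T_m\|_{L^2\times L^2\to L^2}\lesssim\theta^{-1/2}N^{-1}(\ell_1\ell_2)^{1/2}\approx|\Pi|^{-1/2}.
\]
Lemma \ref{loc}(c) now gives $\|T_m\|\lesssim R^\varepsilon(1+|\Pi|^{1/2-1/p})\lesssim R^{1-2/p+\varepsilon}$.

\subsubsection{The case $p<2$}
Put $q_i=\min\{p_i,2\}$ and $q=\min\{q_1,q_2\}$. Then $q\ge\max\{p,1\}$. Let $Q$ be a translate of $\Pi$. By \eqref{proj}, the same change of variables maps $Q$ into a rectangle with sides $O(U)$ and $O(V)$. Since $\theta|Q|\approx UV$ and $q\le q_i$,
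\[
\Big(\frac1{|Q|}\int_Q|F_s(sx_1+x_2)G_t(tx_1+x_2)|^q\,dx\Big)^{1/q}\lesssim U^{-1/q_1}V^{-1/q_2}\|F_s\|_{q_1}\|G_t\|_{q_2}.
\]
Observe that $\ell_1/U\approx\ell_2/V\approx N/|\Pi|$. By H\"older's inequality, Minkowski's inequality in $L^q$, and \eqref{schur},
\[
|Q|^{-1/p}\|T_m(f,g)\|_{L^p(Q)}\le|Q|^{-1/q}\|T_m(f,g)\|_{L^q(Q)}\lesssim N^{\frac1{q_1}+\frac1{q_2}-1}\,\frac{\|f\|_{q_1}}{|\Pi|^{1/q_1}}\,\frac{\|g\|_{q_2}}{|\Pi|^{1/q_2}}.
\]
If $f$ and $g$ are supported in translates of $\Pi$, then H\"older's inequality lets us replace $q_i$ by $p_i$ in the last two factors. Moreover $1/q_1+1/q_2-1=\alpha(p_1,p_2)$. Thus Lemma \ref{loc}(b) applies with $B\approx N^{\alpha(p_1,p_2)}\lesssim R^{\alpha(p_1,p_2)}$. This proves Proposition \ref{P2}.\qed

\section{Higher dimensions: proof of Proposition \ref{Pn}}\label{sec:high}

Write $\mathbf s=\xi'/\xi_n$, $\mathbf t=\eta'/\eta_n$, $s=|\mathbf s|$ and $t=|\mathbf t|$. On $\supp m_R$ we have $s+t\approx1$.

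\subsection{An $L^2$ estimate}
Let $m=O(1)$ be supported in $\supp m_R$. Let $W$ be the supremum, over $\zeta\in\R^n$ with $\zeta'\ne0$ and over intervals $I$ of length $1/R$, of the measure of
\begin{equation}\label{set}
\{\xi:\ \omega(\xi)\in I,\ (\xi,\zeta-\xi)\in\supp m\}.
\end{equation}
We claim that
\begin{equation}\label{W}
\|T_m\|_{L^2\times L^2\to L^2}\lesssim W^{1/2}.
\end{equation}
Define $f_j$ by restricting $\widehat f$ to $\{j\le R\omega<j+1\}$, and $g_j$ by restricting $\widehat g$ to $\{|R(1-\omega)-j|\le3\}$. Then $T_m(f,g)=\sum_jT_m(f_j,g_j)$. The Cauchy--Schwarz inequality on the Fourier side gives $\|T_m(f_j,g_j)\|_2\lesssim W^{1/2}\|f_j\|_2\|g_j\|_2$. A second application of Cauchy--Schwarz, now in $j$, proves \eqref{W}.

To estimate $W$, put
\[
r_1=|\xi'|=s\xi_n,\qquad r_2=|\zeta'-\xi'|=t(\zeta_n-\xi_n),\qquad z=|\zeta'|,
\]
and let $\Delta$ be the area of the triangle with these sides. In bipolar coordinates, the measure $d\xi'$ becomes $c\,z^{3-n}\Delta^{n-4}r_1r_2\,dr_1dr_2$. For fixed $\xi_n$ we have $r_1r_2\,dr_1dr_2\approx d(s^2)\,d(t^2)$. On \eqref{set}, both $s^2$ and $t^2$ lie in intervals of length $O(1/R)$. Therefore
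\begin{equation}\label{W2}
W\lesssim R^{-2}\sup_{\zeta,s,t}\int z^{3-n}\Delta^{n-4}\,d\xi_n.
\end{equation}
The integral runs over those $\xi_n$ that arise from a point $(\xi,\zeta-\xi)\in\supp m$ with the given values of $s$ and $t$.

\subsection{The case $n\ge4$}
Take $m=m_R$. Since $\Delta\lesssim z$, the integrand in \eqref{W2} is $O(1/z)$. The triangle inequality $|(s+t)\xi_n-t\zeta_n|=|r_1-r_2|\le z$ confines $\xi_n$ to an interval of length $O(z)$. Hence $W\lesssim R^{-2}$.

Apply Lemma \ref{loc}(c) with $L_1=L_2$ the identity, $N=R$, and $\Pi$ a cube of side $R$. We obtain $\|T_{m_R}\|\lesssim R^{n-1-n/p+\varepsilon}$.

\subsection{The case $n=3$}
Here the integral in \eqref{W2} is large near $\mathbf s=\mathbf t$, and we decompose further. Let
\[
D=(s^2-t^2)^2+|\mathbf s-\mathbf t|^4.
\]
Split $m_R$ smoothly according to $D\approx\rho^4$, with $\rho$ dyadic. There is a first piece, where $D\gtrsim1$ and $\rho\approx1$. There is also a terminal piece, where $D\lesssim\rho^4$ and $\rho^2R\approx1$. Except for the first piece, split each piece further into $O(1/\rho)$ parts, on each of which the direction of $\mathbf s$ lies in an arc of length $\rho$.

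Let $m$ be one of these parts, and let $\mathbf s_0$ be the vector of length $1/\sqrt2$ pointing to the center of its arc. Define
\[
L(a_1,a_2,r)=(r\mathbf s_0+\rho a_1\mathbf s_0^\perp+\rho^2a_2\mathbf s_0,\ r).
\]
On $\supp m$, the quantities $s^2-\frac12$ and $t^2-\frac12$ are $O(\rho^2)$, while $\mathbf s-\mathbf s_0$ and $\mathbf t-\mathbf s_0$ are $O(\rho)$. So $m(L\,\cdot,L\,\cdot)$ has bounded support. After composition with $L$, these four quantities, divided by $\rho^2$ and $\rho$ respectively, have bounded derivatives of all orders. Hence $m$ is adapted to $(L,L,\rho^2R)$, and Lemma \ref{loc} applies with a parallelepiped of volume $|\Pi|\approx(\rho R)^3$. The same holds for the first piece, with $L$ the identity.

We claim that every nonterminal part satisfies
\begin{equation}\label{heron}
\int\Delta^{-1}\,d\xi_3\lesssim\rho^{-1}.
\end{equation}
By Heron's formula, $16\Delta^2=(r_1+r_2+z)A_0A_1A_2$, where $r_1+r_2+z\approx1$ and
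\[
A_0=r_1+r_2-z,\qquad A_1=z+r_1-r_2,\qquad A_2=z-r_1+r_2.
\]
These are affine functions of $\xi_3$ with slopes $s-t$, $s+t$ and $-(s+t)$. If two affine functions have slopes $a,a'$ of opposite signs, then the integral of their product to the power $-1/2$, over the set where both are positive, is at most $\pi|aa'|^{-1/2}$.

Fix a small constant $c>0$, and suppose first that $|s-t|\ge c\rho^2$. By symmetry we may assume $s<t$, so that $A_0+A_2=2r_2\gtrsim1$. Where $A_0\gtrsim1$, we apply the observation above to $A_1,A_2$ and get $O(1)$. Where $A_2\gtrsim1$, we apply it to $A_0,A_1$ and get $O(|s-t|^{-1/2})=O(\rho^{-1})$.

Suppose next that $|s-t|<c\rho^2$. Since $D\gtrsim\rho^4$, the angle $\vartheta$ between $\mathbf s$ and $\mathbf t$ is $\gtrsim\rho$, and $r_1,r_2\approx1$. Thus $A_0\approx r_1r_2(1-\cos\vartheta)\gtrsim\rho^2$, and the observation applied to $A_1,A_2$ gives $O(\rho^{-1})$. This proves \eqref{heron}.

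By \eqref{W}, \eqref{W2}, \eqref{heron} and Lemma \ref{loc}(c),
\[
\|T_m\|\lesssim R^\varepsilon\big(1+R^{-1}\rho^{-1/2}(\rho R)^{3-3/p}\big).
\]
By Lemma \ref{loc}(a), this also holds for the terminal parts. The $O(1/\rho)$ parts with a given $\rho$ therefore contribute
\[
R^\varepsilon\big(\rho^{-1}+R^{2-3/p}\rho^{3/2-3/p}\big)\lesssim R^{2-3/p+\varepsilon},
\]
because $p\ge2$ and $\rho^{-1}\lesssim R^{1/2}$. Summing over the $O(\log R)$ values of $\rho$ proves Proposition \ref{Pn}.\qed

\section{Necessary conditions: proof of Theorem \ref{nec}}\label{sec:nec}

Assume \eqref{main}. By symmetry we may suppose that $p_1=p_-$. We may also suppose that $\varphi=1$ near $1$. To arrange this, apply to $f$ and $g$ a smooth compactly supported multiplier in $\xi_n$ that inverts $\varphi$ near a point where $\varphi\ne0$, and then dilate. All our test functions have Fourier support in the region where $\varphi=1$.

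\subsection{Two tools}
The first tool is the inequality
\begin{equation}\label{MZ}
\Big\|\Big(\sum_k|\C(f,g_k)|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_{p_1}\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_{p_2}.
\end{equation}
Indeed, a bounded linear operator from $L^{p_2}$ to $L^p$ has a bounded $\ell^2$-valued extension, with comparable norm. For $0<p,p_2<\infty$ this is the Marcinkiewicz--Zygmund theorem \cite[Theorem 5.5.1]{Gr}. If $p_2=\infty$, then $p\ge1$, and it is the Grothendieck--Krivine theorem for operators between Banach lattices \cite[Theorem 1.f.14]{LT}, applied on $C_0(\R^n)$.

The second tool is an asymptotic formula. Let $\mu$ be the surface measure on $\Sigma$ divided by $|\nabla\Theta|$, and put
\[
\mathcal I(a,\tau)=\int_{\R^{2n}}(1-\Theta)_+^\lambda e^{2\pi i\tau(\Theta-1)}a\,d\xi\,d\eta,\qquad c_\lambda=\frac{\Gamma(\lambda+1)}{(2\pi i)^{\lambda+1}}.
\]

\begin{lemma}\label{asym}
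Let $a$ be supported in a fixed compact subset of $\{\xi_1,\xi_n,\eta_n>0\}$, with $|\partial^\gamma a|\le C_\gamma R^{3|\gamma|/4}$ for all $\gamma$. Then, for $\tau\approx R$,
\[
\mathcal I(a,\tau)=c_\lambda\tau^{-\lambda-1}\Big(\int a\,d\mu+O\big(R^{-1/4}\mu(\supp a)\big)\Big)+O(R^{-A}).
\]
\end{lemma}

\begin{proof}
Use $u=1-\Theta$ as a coordinate in place of $\xi_1$, and freeze the other variables. We obtain integrals $\int_0^\infty u^\lambda e^{-2\pi i\tau u}H(u)\,du$ with $|H^{(k)}|\lesssim R^{3k/4}$.

Cut these smoothly at $u\approx R^{-3/4}$. The outer part is $O(R^{-A})$, since each integration by parts gains $R^{-1/4}$. In the inner part substitute $u=R^{-3/4}v$. The amplitude is now uniformly smooth and the frequency is $\approx R^{1/4}$. The endpoint expansion \cite[\S2.8]{Er} shows that, for $K$ large, the integral equals
\[
\sum_{k<K}\frac{c_{\lambda+k}}{k!}H^{(k)}(0)\,\tau^{-\lambda-1-k}+O(R^{-A}).
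\]
The terms with $k\ge1$ are $O(\tau^{-\lambda-1}R^{-1/4})$, and they vanish unless $0\in\supp H$. Integrating in the remaining variables finishes the proof.
\end{proof}

We will often take $a=a_0e^{2\pi iE}$, under the following conditions:
\begin{itemize}
\item $a_0\ge0$ satisfies the hypotheses of the lemma, and $\int a_0\,d\mu\approx\mu(\supp a_0)\gtrsim R^{-2}$;
\item $E$ is real, and on $\supp a_0$ we have $|\nabla E|\lesssim R^{3/4}$, while all higher derivatives of $E$ are $O(R)$;
\item $|E|\le1/10$ on $\Sigma\cap\supp a_0$.
\end{itemize}
For large $R$, the lemma then gives
\begin{equation}\label{lower}
|\mathcal I(a_0e^{2\pi iE},\tau)|\gtrsim R^{-\lambda-1}\mu(\supp a_0).
\end{equation}

Below, $\delta>0$ is a small constant, fixed before $R\to\infty$. The function $\beta\in C_c^\infty(\R^2)$ satisfies $\chi_{B(0,1/2)}\le\beta\le\chi_{B(0,1)}$.

\subsection{Focusing: part (i) and necessity in Theorem \ref{high}}
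Let $n\ge2$. Take $\widehat{f_0}\ge0$ smooth, supported near the point $(2^{-1/2},0,\dots,0,1)$ and positive there. Set $\widehat{f_R}=e^{2\pi iR\omega}\widehat{f_0}$. At a point $(\mathbf s,1)$ we have $\det\omega''=-2^n|\mathbf s|^2$. So both $\nabla\omega$ and $\det\omega''$ are nonzero on the support of $\widehat{f_0}$, and stationary phase gives
\[
|f_R(x)|\lesssim R^{-n/2}\chi_{\{|x|\approx R\}}+(R+|x|)^{-A}.
\]
For integer $R$ and $|x|\le\delta$, Lemma \ref{asym} gives
\[
\C(f_R,f_R)(x)=c_\lambda R^{-\lambda-1}\big(w(x)+O(R^{-1/4})\big),\qquad w(x)=\int\widehat{f_0}(\xi)\widehat{f_0}(\eta)e^{2\pi ix\cdot(\xi+\eta)}d\mu,
\]
and $|w(x)|\gtrsim1$.

Suppose that $0<\lambda\le n-1-n/p$, so that $p>1$. Let $R$ run over $K$ large powers of $2$, and let $\epsilon_R$ be independent random signs. Put
\[
f=\sum_R\epsilon_RR^{n/2-n/p_1}f_R,\qquad g=\sum_R\epsilon_RR^{n/2-n/p_2}f_R.
\]
The annuli $\{|x|\approx R\}$ have bounded overlap, so $\|f\|_{p_1}\lesssim K^{1/p_1}$ and $\|g\|_{p_2}\lesssim K^{1/p_2}$. On the other hand, for $|x|\le\delta$,
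\[
|\mathbb E\,\C(f,g)(x)|=\Big|\sum_RR^{n-n/p}\,\C(f_R,f_R)(x)\Big|\gtrsim\sum_RR^{n-1-n/p-\lambda}\ge K.
\]
Minkowski's inequality and \eqref{main} yield $K\lesssim K^{1/p}$, which fails for large $K$. Hence $\lambda>n-1-n/p$.

From now on $n=2$.

\subsection{Point masses: part (ii)}
We may assume that $p_1<\infty$. Let $\kappa_0\ge0$ be a nonzero bump function supported near $1$, and let $k$ be its inverse Fourier transform. Choose a Schwartz function $\phi$ with $\widehat\phi(\xi)=\kappa_0(\xi_2)/\xi_2$ for $|\xi_1|\le|\xi_2|$. Then $\C(\phi,\phi(\cdot-b))(x)=K(x,x-b)$, where
\[
K(x,z)=\iint(1-s_1^2-t_1^2)_+^\lambda\,k(s_1x_1+x_2)\,k(t_1z_1+z_2)\,ds_1\,dt_1.
\]
Let $x=2s\tau(1,-s)$, with $s$ near $3/5$ and $\tau$ large. Put $t=\sqrt{1-s^2}$ and consider the segment
\[
S_x=\{x-2t\tau r(1,-t):|r-1|\le\delta\}.
\]
We claim that
\begin{equation}\label{kernel}
|K(x,x-b)|\gtrsim|x|^{-2-\lambda}\qquad\text{if }\operatorname{dist}(b,S_x)\le\delta.
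\end{equation}

Put $z=x-b$ and $t_0=-z_2/z_1=t+O(\delta/\tau)$. Substitute $u=x_1(s_1-s)$ and $v=z_1(t_1-t_0)$. Then
\[
\tau(1-s_1^2-t_1^2)=O(\delta)-u-(1+O(\delta))v+O\big((u^2+v^2)/\tau\big).
\]
As $\delta\to0$ and $\tau\to\infty$, dominated convergence shows that $\tau^\lambda x_1z_1K(x,z)$ tends, uniformly, to
\[
\iint(-u-v)_+^\lambda k(u)k(v)\,du\,dv=c_\lambda\int\kappa_0(r)^2r^{-\lambda-1}\,dr\ne0.
\]
This proves \eqref{kernel}.

The points of $S_x$ have size $\approx|x|$. When $s=3/5$, the segment $S_x$ crosses the ray $\R_+(-5,7)$ transversally at its midpoint. So it meets this ray for all $x$ in a narrow open cone $\Gamma$.

Let $E_2=(\delta/2)\Z^2$, and let $E_1$ be the arithmetic progression of step $\delta$ along the ray. For $d=1,2$ and large $x\in\Gamma$, at least $c|x|^{d-1}$ points of $E_d$ lie within distance $\delta$ of $S_x$. Apply \eqref{MZ} with $f=\phi$ and
\[
g_b=|b|^{-d/p_2}\phi(\cdot-b),\qquad b\in E_d,\quad1\le|b|\le L.
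\]
The right side of \eqref{MZ} is $O((\log L)^{1/p_2})$. By \eqref{kernel}, the square function on the left is $\gtrsim|x|^{-e}$ for $x\in\Gamma$ with $C\le|x|\le L/C$, where
\[
e=2+\lambda+\frac d{p_2}-\frac{d-1}2.
\]
If $e\le2/p$, we get $(\log L)^{1/p}\lesssim(\log L)^{1/p_2}$, which fails for large $L$. Hence $e>2/p$. The cases $d=2$ and $d=1$ are the two inequalities in (ii).

\subsection{A flat direction: part (iii)}
Let $\xi^0=(2^{-1/2},1)$ and $w=(3\cdot2^{-1/2},1)$. Write $\xi=(1+v)\xi^0+uw$ and $\eta=(1+\tilde v)\xi^0+\tilde uw$. Let $\ell=\delta R^{-1/4}$ and $\widehat f(\xi)=\beta(u/\ell,v/\ell^3)$, so that $\|f\|_q\approx R^{-1+1/q}$ for all $q\geq1$. On the support of $\widehat f$,
\[
\omega(\xi)=\frac12\Big(\frac{1+v+3u}{1+v+u}\Big)^2=\frac12+2u-2u^3+O(\ell^4).
\]
Put $a_0=\widehat f\otimes\widehat f$. Since $u+\tilde u$ divides $u^3+\tilde u^3$, we have $u+\tilde u=O(\ell^4)$ on $\Sigma\cap\supp a_0$. Parametrizing $\Sigma$ by $u,v,\tilde v$, we find $\int a_0\,d\mu\approx\mu(\supp a_0)\approx\ell^7$.

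Let $x$ satisfy $\tau:=x\cdot w/2\in[R,2R]$ and $|x\cdot\xi^0|\le R^{3/4}$. Then $|\C(f,f)(x)|=|\mathcal I(a_0e^{2\pi iE},\tau)|$, where
\[
E=2\tau(u+\tilde u)+(x\cdot\xi^0)(v+\tilde v)-\tau(\Theta-1).
\]
On $\supp a_0$ we have $|\nabla E|\lesssim R\ell+R^{3/4}\lesssim R^{3/4}$, and on $\Sigma\cap\supp a_0$ we have $E=O(\delta^3)$. By \eqref{lower}, $|\C(f,f)|\gtrsim R^{-\lambda-11/4}$ on a set of area $\approx R^{7/4}$. Thus \eqref{main} forces
\[
-\lambda-\frac{11}4+\frac7{4p}\le-2+\frac1p,
\]
which is (iii).

\subsection{Families of wave packets: part (iv)}
For $p\ge1$, \eqref{MZ} and H\"older's inequality give
\begin{equation}\label{tri}
\sum_k|\langle\C(f,g_k),h_k\rangle|\lesssim\|f\|_{p_1}\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_{p_2}\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_{p'}.
\end{equation}
For parameters $(s,\rho,\rho')$ near the base point $(\frac35,\frac65,\frac85)$, put $t=\sqrt{1-s^2}$, $\sigma=\rho/(2s)$, and
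\[
\xi^*=(s,1),\qquad\eta^*=\frac{2t\sigma}{\rho'}(t,1),\qquad c=\rho(1,-s),\qquad b=c-\rho'(1,-t).
\]
Then $(\xi^*,\eta^*)\in\Sigma$ and $\sigma\nabla\Theta(\xi^*,\eta^*)=(c,c-b)$. At the base point, $\sigma=1$, $\eta^*=(\frac45,1)$ and $b=\frac2{25}(-5,7)$.

Write $X=\xi-\xi^*$, $Y=\eta-\eta^*$ and $Z=\zeta-\xi^*-\eta^*$. Given a radius $\ell$ and quadratic forms $B,C$ on $\R^2$, define
\[
\widehat g(\eta)=\beta(Y/\ell)e^{-2\pi iR(b\cdot Y+B(Y)/2)},\qquad\widehat h(\zeta)=\beta(Z/\ell)e^{-2\pi iR(c\cdot Z+C(Z)/2)}.
\]
Suppose that $\widehat f(\xi)=e^{-\pi iR\kappa X_2^2}$ for $|X|\le2\ell$, where $\kappa$ is a constant. In the pairing $\langle\C(f,g),h\rangle$ we have $Z=X+Y$, and Taylor's formula gives
\[
\langle\C(f,g),h\rangle=\mathcal I(a_0e^{2\pi iE},\sigma R),\qquad a_0=\beta(Y/\ell)\beta(Z/\ell).
\]
Here $E=\frac R2\mathcal Q(X,Y)+O(R\ell^3)$ and $|\nabla E|\lesssim R\ell$, with
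\[
\mathcal Q(X,Y)=C(X+Y)-B(Y)-\kappa X_2^2-\sigma X\cdot\omega''(\xi^*)X-\sigma Y\cdot\omega''(\eta^*)Y.
\]
Also $\int a_0\,d\mu\approx\mu(\supp a_0)\approx\ell^3$. So if $R^{-1/2}\lesssim\ell\lesssim R^{-1/3}$ and $|E|\le1/10$ on $\Sigma\cap\supp a_0$, then \eqref{lower} gives
\begin{equation}\label{one}
|\langle\C(f,g),h\rangle|\gtrsim R^{-\lambda-1}\ell^3.
\end{equation}

\subsubsection{The first inequality}
Take $\ell=\delta R^{-1/2}$, $s=3/5$, $\kappa=0$, $B=C=0$, and $\widehat f(\xi)=\beta(X/4\ell)$. Then $E=O(\delta^2)$, so \eqref{one} holds.

Let $(\rho,\rho')$ run over an $R^{-1/2}$-grid near $(\frac65,\frac85)$. This produces $\approx R$ pairs $(g_k,h_k)$. The functions $g_k$ and $h_k$ have size $O(R^{-1})$ and decay rapidly, at scale $R^{1/2}$, away from $Rb_k$ and $Rc_k$ respectively. The points $Rb_k$ are $\gtrsim R^{1/2}$ apart. The points $Rc_k$ take $\approx R^{1/2}$ values, which are $\gtrsim R^{1/2}$ apart, and each value is taken $\approx R^{1/2}$ times. Hence \eqref{tri} gives
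\[
R\cdot R^{-\lambda-\frac52}\lesssim R^{-1+\frac1{p_1}}\cdot R^{-1+\frac2{p_2}}\cdot R^{-\frac34+\frac3{2p'}}.
\]
Letting $R\to\infty$, we obtain $\lambda\ge\frac12(\frac1{p_1}-\frac1{p_2})-\frac14$.

\subsubsection{The second inequality}
Take $\ell=\delta R^{-1/3}$ and $\kappa=24/25$. Let $f$ be the chirp given by
\[
\widehat f(\xi)=\beta_0(\xi_1)\,\beta_0\big((\xi_2-1)/\ell\big)\,e^{-\pi iR\kappa(\xi_2-1)^2},
\]
where $\beta_0\in C_c^\infty(\R)$ equals $1$ on $[-2,2]$. Then
\[
|f(x)|\lesssim R^{-1/2}(1+|x_1|)^{-A}(1+R^{-2/3}|x_2|)^{-A},\qquad\|f\|_{p_1}\lesssim R^{-\frac12+\frac2{3p_1}}.
\]
We let $(\rho,s)$ vary and determine $\rho'$ by
\begin{equation}\label{lens}
\frac1{\rho'}=\frac1\rho+\frac{s-t}\kappa .
\end{equation}
This relation holds at the base point. It is equivalent to
\[
b=\nu(c-\kappa e_2),\qquad\text{where }e_2=(0,1)\text{ and }\nu=1-\rho'/\rho\approx-\tfrac13.
\]

\emph{Step 1: cancelling the quadratic terms.} The tangent hyperplane to $\Sigma$ at $(\xi^*,\eta^*)$ is
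\[
\mathcal H=\{(X,Y):c\cdot X+(c-b)\cdot Y=0\}.
\]
On $\mathcal H$, with $Z=X+Y$, we have $(c-b)\cdot Z=-b\cdot X$ and $c\cdot Z=b\cdot Y$. For a constant $\gamma>0$ to be chosen, set
\[
C(Z)=\frac{((c-b)\cdot Z)^2}{\kappa\nu^2}+\gamma(c\cdot Z)^2.
\]
Since $c\cdot\xi^*=0$ and $(c-b)\cdot\xi^*=\kappa\nu$, the associated symmetric bilinear form satisfies $C(\xi^*,Z)=(c-b)\cdot Z/\nu$. By homogeneity, $\sigma\omega''(\xi^*)\xi^*=-\sigma\nabla\omega(\xi^*)=-c$. Thus the bilinear form associated with $\mathcal Q+B$, evaluated at $(\xi^*,0)$ and $(X,Y)\in\mathcal H$, equals
\[
-\frac{b\cdot X}\nu-\kappa X_2+c\cdot X=0.
\]
The vector $(\xi^*,0)$ spans the kernel of the surjection $\mathcal H\to\R^2$, $(X,Y)\mapsto Y$. So on $\mathcal H$ the form $\mathcal Q+B$, which does not involve $B$, is a quadratic form in $Y$ alone. We define $B$ to be that form. Then $\mathcal Q=0$ on $\mathcal H$.

The set $\Sigma\cap\supp a_0$ lies within $O(\ell^2)$ of $\mathcal H$, so $E=O(R\ell^3)=O(\delta^3)$ there. Hence \eqref{one} holds.

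\emph{Step 2: nondegeneracy of $B$ and $C$.} The form $C$ is positive definite, because $c$ and $c-b$ are linearly independent. The other form is $B=B_0+\gamma(b\cdot Y)^2$, with $B_0$ independent of $\gamma$. It is nondegenerate for large $\gamma$ provided that $B_0(w)\ne0$ for some $w\perp b$.

For such $w$ we have $(-w,w)\in\mathcal H$, so
\[
B_0(w)=-\kappa w_2^2-\sigma\,w\cdot\big(\omega''(\xi^*)+\omega''(\eta^*)\big)w.
\]
Now $w\cdot\omega''(s,1)w=2w_1^2-8sw_1w_2+6s^2w_2^2$. At the base point we take $w=(7,5)$ and find
\[
B_0(w)=-24-(196-392+150)=22\neq0.
\]
Fix a large $\gamma$, then a small neighborhood of the base point, and then $\delta$. The dispersive estimate for quadratic phases, together with integration by parts, gives
\[
|g(x)|\lesssim R^{-1}(1+R^{-2/3}|x-Rb|)^{-A},\qquad|h(x)|\lesssim R^{-1}(1+R^{-2/3}|x-Rc|)^{-A}.
\]

\emph{Step 3: separation of the centers.} The map $(\rho,s)\mapsto c$ is clearly a local diffeomorphism. At the base point, \eqref{lens} gives $d\rho'=\frac{16}9d\rho-\frac{14}3ds$. Hence
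\[
\det\frac{\partial b}{\partial(\rho,s)}=\det\begin{pmatrix}-7/9&14/3\\37/45&-92/15\end{pmatrix}=\frac{14}{15}\ne0,
\]
and $(\rho,s)\mapsto b$ is a local diffeomorphism too.

Let $(\rho,s)$ run over an $R^{-1/3}$-grid near the base point. We obtain $\approx R^{2/3}$ pairs $(g_k,h_k)$, all tested against the same $f$. The points $Rb_k$ are $\gtrsim R^{2/3}$ apart, and so are the points $Rc_k$. Now \eqref{tri} and \eqref{one} give
\[
R^{2/3}\cdot R^{-\lambda-2}\lesssim R^{-\frac12+\frac2{3p_1}}\cdot R^{-1+\frac2{p_2}}\cdot R^{-1+\frac2{p'}}=R^{-\frac12-\frac4{3p_1}}.
\]
Therefore $\lambda\ge\frac4{3p_1}-\frac56$. This completes the proof of Theorem \ref{nec}.\qed

\end{document}
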